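\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{principle}{The Potentialist Principle (PP)}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pos}{\mathbb P}
\newcommand{\Hull}{\mathcal H}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{The potentialist principle and a strong cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodin's $\Sigma_2$-Potentialist Principle asserts that a $\Sigma_2$ sentence is true whenever it can be forced while preserving any prescribed rank-initial segment of the universe. Ben-Neria, Goldberg and Kaplan proved it consistent relative to a supercompact cardinal. I prove that it is equiconsistent with the existence of one strong cardinal. The forcing adapts Hamkins's iteration for the Maximality Principle, with the strong cardinal supplying the reflection and a limit along ultrafilters replacing finite support. The lower bound comes from the covering lemma. The result contradicts an earlier assertion that the principle implies the consistency of a Woodin cardinal.
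\end{abstract}

\section{The Potentialist Principle}

W.~Hugh Woodin has put forward an axiom which says, informally, that whatever could still be made to happen arbitrarily high in the cumulative hierarchy has already happened somewhere. It concerns the $\Sigma_2$ sentences, which up to equivalence are those of the form ``there is an ordinal $\beta$ with $V_\beta\models\psi$.'' I take this as their official form, and call such a $\beta$ a \emph{witness}. Following \cite{BGK}, a $\Sigma_2$ sentence $\varphi$ is \emph{possible} if for every ordinal $\alpha$ some forcing notion forces $\varphi$ and leaves $V_\alpha$ unchanged. All forcing in this article is set forcing.

\begin{principle}
Every possible $\Sigma_2$ sentence is true.
\end{principle}

For example, ``the GCH fails somewhere'' is possible, because one can add subsets to a regular cardinal as large as one likes. So $\PP$ refutes $V=L$. The sentence $\neg\mathrm{CH}$, by contrast, is possible only if it is already true. Since $\Sigma_2$ truth is definable, $\PP$ is a single sentence and not a scheme.

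The principle is a relative of the Maximality Principle of Hamkins \cite{Hamkins}, by which a sentence is true if it can be forced in such a way that no later forcing undoes it. Hamkins obtains a model by an iteration of length $\omega$, whose $n$th stage makes the $n$th sentence permanently true if this can be done. A sentence still available at the end was available at its own stage, since the rest of the iteration could have been used as part of the forcing, and so it was dealt with then. A reflection hypothesis keeps all the iterands small.

For $\PP$ this plan runs into trouble at the limit. Each witness has to be protected from all later forcing, but a limit of rank-preserving forcing notions need not preserve ranks. With finite support, for instance, it adds Cohen reals. Ben-Neria, Goldberg and Kaplan \cite{BGK} overcame this by generalizing Gitik's method of embedding distributive forcing into Prikry-type forcing \cite[\S6.4]{Gitik}. They thereby proved $\PP$ consistent relative to a supercompact cardinal, answering Woodin's question. Their work leaves the exact consistency strength open, and I determine it here.

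\begin{theorem}\label{main}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC$ plus the Potentialist Principle.
\item $\ZFC$ plus the existence of a strong cardinal.
\end{enumerate}
\end{theorem}

The two directions are Theorems \ref{upper} and \ref{lower}. The reader should be aware of a conflict with the literature. The abstract of \cite{BGK} announces, as Theorem 7.5 of that preprint, that $\PP$ implies the consistency of a Woodin cardinal. A Woodin cardinal yields a set model with a strong cardinal, so by G\"odel's second incompleteness theorem that assertion is incompatible with Theorem \ref{upper}, unless Woodin cardinals are inconsistent. I have not examined their proof of it and cannot point to the step that fails. Nothing below depends on \cite{BGK}, and the proof of Theorem \ref{upper} uses only textbook facts about forcing and strong cardinals.

One definition will take care of protecting the witnesses. Let $\delta$ be the least ordinal above the least witness of every true $\Sigma_2$ sentence. A forcing extension is \emph{conservative} if it has the same $V_\delta$ as the ground model, where $\delta$ is computed in the ground model. A forcing notion is conservative if all its extensions are.

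\begin{observation}\label{conservative}
Every true $\Sigma_2$ sentence remains true in a conservative extension. A conservative extension of a conservative extension is conservative.
\end{observation}

\begin{proof}
Each least witness is still a least witness in the extension. In particular, the value of $\delta$ there is at least as large as before.
\end{proof}

\section{Consistency of the Potentialist Principle}

\begin{theorem}\label{upper}
If there is a strong cardinal, then $\PP$ holds in a forcing extension.
\end{theorem}

\begin{proof}
Let $\kappa$ be strong. Thus, for every $\theta$ there is an elementary $j:V\to M$ with critical point $\kappa$, $V_\theta\subseteq M$ and $j(\kappa)>\theta$. Recall that $V_\kappa\prec_{\Sigma_2}V$, so that $\delta<\kappa$, and that $\kappa$ remains strong after forcing of size less than $\kappa$ (see \cite[\S26]{Kanamori} and \cite{HW}). A homomorphism of complete Boolean algebras is \emph{$\kappa$-complete} if it preserves meets of fewer than $\kappa$ elements. An ultrafilter is $\kappa$-complete if it is closed under such meets. Principal ultrafilters are allowed.

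For a $\Sigma_2$ sentence $\varphi$, let $I_\varphi$ be the set of all complete Boolean algebras in $V_\kappa$, with $0\ne1$, that are conservative and force $\varphi$. Let
$$\C_\varphi=\prod_{\D\in I_\varphi}\D,$$
with the operations taken coordinatewise. This is the lottery sum of $I_\varphi$: a generic filter selects one $\D\in I_\varphi$ and is generic for it. Provided $I_\varphi$ is nonempty, therefore, $\C_\varphi$ is conservative, forces $\varphi$, and keeps $\kappa$ strong.

The first lemma is the main new point. It asks for an ultrafilter only on this sum of small candidates, and never on a forcing notion given in advance, which is why no strong compactness is needed.

\begin{sublemma}\label{reflect}
Suppose that $\A$ is a conservative complete Boolean algebra, that $U$ is a $\kappa$-complete ultrafilter on $\A$, and that some $a\in U$ forces $\varphi$ to be possible. Then $I_\varphi$ is nonempty and $\C_\varphi$ carries a $\kappa$-complete ultrafilter.
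\end{sublemma}

\begin{proof}
Restricting $\A$ to $a$, assume $a=1$. Since $\varphi$ is forced to be possible, there is an $\A$-name $\dot\Q$ for a complete Boolean algebra that forces $\varphi$, leaves $V_\delta$ unchanged, and adds no new subset of the ground model set $\C_\varphi$. The complete Boolean algebra $\D=\A*\dot\Q$ is conservative and forces $\varphi$.

Choose $\beta$ such that $\D$ forces $\varphi$ to have a witness below $\beta$. Let $\theta$ be a beth fixed point above $\beta$, $\kappa$ and the rank of $\D$, and take $j:V\to M$ as above. The relevant properties of $\D$ are verified in $V_\theta$, so they hold in $M$. Since $j(\delta)=\delta$ and $\theta<j(\kappa)$, this means that $\D\in j(I_\varphi)$. In particular, $I_\varphi$ is nonempty. Define
$$h:\C_\varphi\to\D,\qquad h(c)=j(c)(\D).$$
This is a $\kappa$-complete homomorphism, because $j$ has critical point $\kappa$ and meets in $j(\C_\varphi)$ are computed coordinatewise.

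If $G*H$ is generic for $\D$, then $\{c\mid h(c)\in G*H\}$ is an ultrafilter on $\C_\varphi$ that is closed under meets of ground model sequences of length less than $\kappa$. By the choice of $\dot\Q$, it belongs to $V[G]$. So $\A$ alone forces that there is such an ultrafilter, and we may fix an $\A$-name $\dot W$ for one. The map $c\mapsto\bv{\check c\in\dot W}$ is then a $\kappa$-complete homomorphism from $\C_\varphi$ to $\A$. The preimage of $U$ under it is the desired ultrafilter.
\end{proof}

Now let $\langle\varphi_n\mid n<\omega\rangle$ list the $\Sigma_2$ sentences, each infinitely often. Define complete Boolean algebras $\B_0=\{0,1\}$ and $\B_{n+1}=\B_n*\dot\C_n$, together with names $\dot U_n$, by the following rule in $V^{\B_n}$. If $\C_{\varphi_n}$, as computed there, carries a $\kappa$-complete ultrafilter, then $\dot\C_n$ is this algebra and $\dot U_n$ is such an ultrafilter. Otherwise $\dot\C_n=\{0,1\}$ and $\dot U_n=\{1\}$. Every step is conservative, and by induction $\kappa$ is strong in each $V^{\B_n}$.

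As usual, the elements of $\B_{n+1}$ are names for elements of $\dot\C_n$, and $\B_n$ is a complete subalgebra of $\B_{n+1}$. Define
$$u_n:\B_{n+1}\to\B_n,\qquad u_n(\dot c)=\bv{\dot c\in\dot U_n}.$$
Since $\dot U_n$ is forced to be a $\kappa$-complete ultrafilter, $u_n$ is a $\kappa$-complete homomorphism, and it is the identity on $\B_n$. Let
$$\A=\Bigl\{a\in\prod_n\B_n\Bigm| u_n(a_{n+1})=a_n\text{ for all }n\Bigr\},$$
ordered coordinatewise.\footnote{This is a Boolean-algebraic form of Magidor's iteration of Prikry-type forcing \cite{Magidor}, \cite[\S6]{Gitik}. The idea of using a limit of that kind for $\PP$ is from \cite{BGK}.} An element of $\A$ is determined by any tail of its coordinates, and $a\le a'$ holds as soon as $a_n\le a'_n$ for all large $n$. For $b\in\B_n$, let $\hat b$ be the element of $\A$ with $\hat b_k=b$ for all $k\ge n$.

\begin{sublemma}\label{limit}
The order $\A$ is a complete Boolean algebra, in which complements and meets of fewer than $\kappa$ elements are computed coordinatewise. The map $b\mapsto\hat b$ is a complete embedding of each $\B_n$ into $\A$.
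\end{sublemma}

\begin{proof}
Because the $u_n$ are $\kappa$-complete homomorphisms, $\A$ is closed under the stated coordinatewise operations. It is also the set of fixed points of the order-preserving map $a\mapsto\langle u_n(a_{n+1})\mid n<\omega\rangle$ on the complete lattice $\prod_n\B_n$. By the Knaster--Tarski theorem, it is a complete lattice.

The map $b\mapsto\hat b$ is clearly an injective homomorphism. Suppose that $b=\bigvee Y$ in $\B_n$ and that $a\ge\hat y$ for all $y\in Y$. For $k\ge n$ we have $a_k\ge b$, since $\B_n$ is a complete subalgebra of $\B_k$. Thus $a\ge\hat b$.
\end{proof}

Let $G\subseteq\A$ be $V$-generic, and let $G_n=\{b\in\B_n\mid\hat b\in G\}$.

\begin{sublemma}\label{eventually}
If $a\in G$, then $a_n\in G_n$ for all sufficiently large $n$.
\end{sublemma}

\begin{proof}
Given a nonzero $c\le a$, choose $m$ with $c_m\ne0$, and set $p_n=c_m\wedge\dots\wedge c_n$ for $n\ge m$. Then
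$$u_n(p_{n+1})=u_n(p_n\wedge c_{n+1})=p_n\wedge c_n=p_n,$$
so these coordinates determine a nonzero $p\in\A$. We have $p\le c$, and $p\le\widehat{a_n}$ for every $n\ge m$. Conditions forcing the conclusion are thus dense below $a$.
\end{proof}

\begin{sublemma}\label{nobounded}
The model $V[G]$ is a conservative extension of each $V[G_n]$.
\end{sublemma}

\begin{proof}
I claim first that every bounded subset of $\kappa$ in $V[G]$ lies in some $V[G_m]$. Let $\dot x$ name a subset of $\gamma<\kappa$, and put $a^\xi=\bv{\check\xi\in\dot x}$. Given a nonzero $c\in\A$, choose $m$ with $c_m\ne0$, and let
$$d=\bigwedge_{\xi<\gamma}\bigl(a^\xi\leftrightarrow\widehat{a^\xi_m}\bigr).$$
This meet is computed coordinatewise, so $d_m=1$ and hence $c\wedge d\ne0$. Since $d$ forces that $\dot x=\{\xi<\gamma\mid a^\xi_m\in G_m\}$, the claim follows by density.

Let $\delta_n<\kappa$ be the value of $\delta$ in $V[G_n]$. I show that $V[G]_\beta=V[G_n]_\beta$ by induction on $\beta\le\delta_n$. Limit steps are immediate. Suppose that this holds for $\beta<\delta_n$. The set $V[G_n]_\beta$ has size less than $\kappa$ in $V[G_n]$, so by the claim any subset of it in $V[G]$ lies in $V[G_m]$ for some $m\ge n$. That model is a conservative extension of $V[G_n]$, and so the subset lies in $V[G_n]$.
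\end{proof}

\begin{sublemma}\label{tail}
In $V[G_n]$, the set $U=\{a/G_n\mid a_n\in G_n\}$ is a $\kappa$-complete ultrafilter on the quotient algebra $\A/G_n$.
\end{sublemma}

\begin{proof}
If $a/G_n=a'/G_n$, then $a\wedge\hat b=a'\wedge\hat b$ for some $b\in G_n$. It follows that $a_n\wedge b=a'_n\wedge b$, so $a_n\in G_n$ if and only if $a'_n\in G_n$. Since $a\mapsto a_n$ is a homomorphism, $U$ is an ultrafilter.

Any sequence in $V[G_n]$ of elements of $\A/G_n$ has the form $\langle a^\xi/G_n\mid\xi<\gamma\rangle$ for a sequence $\langle a^\xi\mid\xi<\gamma\rangle$ in $V$. Indeed, if $\dot x_\xi$ is a $\B_n$-name for a representative of the $\xi$th term, one may take
$$a^\xi=\bigvee_{x\in\A}\Bigl(\widehat{\bv{\dot x_\xi=\check x}}\wedge x\Bigr).$$
Suppose that $\gamma<\kappa$ and that every term is in $U$, and let $a=\bigwedge_\xi a^\xi$. Then $a_n=\bigwedge_\xi a^\xi_n$, which is in $G_n$ by genericity. So $a/G_n$ is a lower bound for the sequence and belongs to $U$.
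\end{proof}

It remains to run Hamkins's argument. Suppose that $\varphi$ is possible in $V[G]$, and let $a\in G$ force this. By Lemma \ref{eventually} there is $n$ with $\varphi_n=\varphi$ and $a_n\in G_n$. Work in $V[G_n]$, where $\kappa$ is strong. The algebra $\A/G_n$ is conservative, by Lemma \ref{nobounded}. By Lemma \ref{tail} it carries a $\kappa$-complete ultrafilter containing $a/G_n$, and this condition forces $\varphi$ to be possible. Lemma \ref{reflect} now shows that $\C_\varphi$ carries a $\kappa$-complete ultrafilter in $V[G_n]$.

Consequently, $\C_\varphi$ was the forcing used at stage $n$, and $\varphi$ holds in $V[G_{n+1}]$. Since $V[G]$ is a conservative extension of that model, $\varphi$ holds in $V[G]$.
\end{proof}

\section{The Strength of the Potentialist Principle}

Hamkins \cite{Hamkins} extracts large cardinals from his Necessary Maximality Principle by applying it to statements about a forcing-invariant inner model, until covering fails for that model. I follow the same course with the core model $K$. The obstruction is the fine-structural tree-like scale of Donder, Jensen and Stanley \cite{DJS}, developed for extender models by Adolf and Ben-Neria \cite{ABN}. It is closely related to the failure of mutual stationarity in $L$ found by Foreman and Magidor \cite{FM}, and the idea of applying mutual stationarity to $\PP$ is from \cite{BGK}.

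\begin{theorem}\label{lower}
If $\PP$ holds, then there is an inner model with a strong cardinal.
\end{theorem}

\begin{proof}
Suppose not. Then there is no sharp for such a model, so $K$ exists, and no cardinal is strong in $K$. I use the fine structure of \cite{MS}, and write $K\|\alpha$ for the level of height $\alpha$ without its top extender. The following known facts will be needed.

\begin{enumerate}
\item[(K1)] \emph{Definability and weak covering} \cite[Theorem 1.1]{JS}. The levels of $K$ are defined by a $\Sigma_2$ formula, which defines the same class in every forcing extension. If $\nu\ge\omega_2$ is a cardinal of $K$, then $\cof((\nu^+)^K)\ge|\nu|$. In particular, $(\lambda^+)^K=\lambda^+$ for singular cardinals $\lambda$.

\item[(K2)] \emph{The initial segment condition} \cite{MS}. Suppose that an extender with critical point $\mu$ has index $\eta$ in a premouse $Q$, and that $\theta\in(\mu,\eta)$ is a limit cardinal of $Q\|\eta$. Then $Q$ has extenders with critical point $\mu$ at indices cofinal in $\theta$.

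\item[(K3)] \emph{Condensation} \cite[\S8]{MS}, \cite{Schlutzenberg}. Let $N$ be a level of $K$, let $\nu$ be a successor cardinal of $K$, and let $\sigma:H\to N$ be a near $k$-embedding that is the identity on $\nu$. If $\rho_{k+1}(H)\le\nu<\rho_{k+1}(N)$ and $H$ is $\nu$-sound, then $H$ is a level of $K$.

\item[(K4)] \emph{Covering} \cite[\S1.2]{GM}. Let $\lambda$ be a strong limit cardinal of cofinality $\omega$. Let $X\prec H_{(2^\lambda)^+}$ be closed under $\omega$-sequences, cofinal in $\lambda$, and of size less than $\lambda$. Let $\pi$ be the inverse of its transitive collapse, and use bars for preimages under $\pi$. There is an iteration $\langle M_\xi\mid\xi\le\vartheta\rangle$ of $K$ whose last model has $\bar K\|\bar\lambda$ as an initial segment. The extender $E_\xi$ used at stage $\xi$ is the least disagreement between $M_\xi$ and $\bar K$. Its index is below $\bar\lambda$, and as in any comparison these indices increase and are cardinals of the last model. One of the following holds.
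\begin{enumerate}
\item[(a)] The set $X\cap\lambda$ is contained in some $y\in K$ of size less than $\lambda$.
\item[(b)] There are $\xi_0\le\vartheta$ and $\bar\rho<\bar\lambda$ such that the iteration does not drop after $\xi_0$. For $\xi\ge\xi_0$, the mouse $M_\xi$ is generated under its Skolem function $\bar h_\xi$ by $\bar\rho$ and the generators of the $E_\eta$ with $\xi_0\le\eta<\xi$. The iteration maps preserve these Skolem functions. Finally, there is $h\in K$ with $h(\pi(s))=\pi(\bar h_\vartheta(s))$ whenever $s\in[\bar\lambda]^{<\omega}$ and $\bar h_\vartheta(s)<\bar\lambda$.
\end{enumerate}
\end{enumerate}

Call $\theta>\omega$ a \emph{barrier} if it is a limit cardinal of $K$, has cofinality $\omega$ in $K$, and for each $\mu<\theta$ the extenders of $K\|\theta$ with critical point $\mu$ have indices bounded below $\theta$. Since no cardinal is strong in $K$, the extenders of $K$ with a given critical point form a set. So there is a proper class of barriers. For a barrier $\theta$, let
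$$\nu_\theta=(\theta^+)^K\qquad\text{and}\qquad\tau_\theta=(\theta^{++})^K.$$

Suppose that $\mu$ is an uncountable cardinal of $K$ and $\mu<\alpha<(\mu^+)^K$. Let $N_\alpha$ be the first level of $K$ of height at least $\alpha$ that projects to $\mu$. Let $k$ be least with $\rho_{k+1}(N_\alpha)=\mu$, and let $R_\alpha$ be the $k$th reduct of $N_\alpha$, an amenable structure. For $\xi\le\mu$, let $\Hull_\alpha(\xi)$ be the $\Sigma_1$ hull in $R_\alpha$ of $\xi$ together with the standard parameter $p_{k+1}(N_\alpha)$. By soundness, $\Hull_\alpha(\mu)$ is all of $R_\alpha$. For each barrier $\theta$ with $\tau_\theta\le\mu$, put
$$f_\alpha(\theta)=\sup\bigl(\Hull_\alpha(\nu_\theta)\cap\tau_\theta\bigr).$$
The hull is in $K$ and has size $\nu_\theta$ there, so $f_\alpha(\theta)<\tau_\theta$.

A pair of barriers $\theta<\theta'$ is \emph{bounded} if there are $\zeta<\tau_\theta$ and a club $D\subseteq\tau_{\theta'}$, with $\min D>\nu_{\theta'}$, such that $f_\alpha(\theta)<\zeta$ for all $\alpha\in D$. The club need not be in $K$. A \emph{chain} is a finite or infinite sequence of bounded pairs $(\theta_n,\theta'_n)$ such that each interval $(\theta'_n,\theta_{n+1}]$ contains a strong limit cardinal of $V$. I will show that $\PP$ produces an infinite chain, and that covering forbids one.

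The first lemma is a variation on the club-shooting of Abraham and Shelah \cite{AS}.

\begin{sublemma}\label{shoot}
Suppose that $\sigma$ is an infinite cardinal, that $\tau$ and $\tau'$ are limit ordinals with $\sigma<\cof(\tau)$ and $|\tau|<\cof(\tau')$, and that $t:\tau'\to\tau$. Then there is a forcing notion that adds no $\sigma$-sequences of ordinals and adds a club in $\tau'$ on which $t$ is bounded below $\tau$.
\end{sublemma}

\begin{proof}
For $\zeta<\tau$, let $S_\zeta=\{\alpha<\tau'\mid t(\alpha)<\zeta\}$. As $|\tau|<\cof(\tau')$, this set is unbounded in $\tau'$ for all $\zeta$ beyond some $\zeta_0<\tau$. For such $\zeta$, let $\Pos_\zeta$ consist of the closed bounded subsets of $\tau'$ contained in $S_\zeta$, ordered by end-extension. It adds a club inside $S_\zeta$, so it suffices to show that some $\Pos_\zeta$ is $\sigma$-distributive.

Otherwise, choose for each $\zeta>\zeta_0$ a condition $p_\zeta$ and dense open sets $\langle O^\zeta_i\mid i<\sigma\rangle$ such that no extension of $p_\zeta$ lies in all of them. Fix a large $H_\chi$ with a well-order. Take a continuous chain $\langle Y_i\mid i\le\sigma\rangle$ of elementary submodels of size $|\tau|$, such that $Y_0$ includes $\tau$ and contains $t$ and the sequence of these choices, and $\langle Y_j\mid j\le i\rangle\in Y_{i+1}$. Let $\beta_i=\sup(Y_i\cap\tau')<\tau'$. Since $\sigma<\cof(\tau)$, there is $\zeta>\zeta_0$ with $\beta_i\in S_\zeta$ for all $i\le\sigma$.

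Let $q_0=p_\zeta$. Let $q_{i+1}$ be the least extension of $q_i$ in $O^\zeta_i$ whose maximum exceeds $\beta_i$. At a limit $i$, let $q_i=\bigcup_{j<i}q_j\cup\{\beta_i\}$. The construction through $q_{i+1}$ is definable from $\langle Y_j\mid j\le i\rangle$ and parameters in $Y_0$, among them $\zeta$. Hence $q_{i+1}\in Y_{i+1}$ and $\beta_i<\max q_{i+1}<\beta_{i+1}$. At a limit $i$ the earlier maxima therefore converge to $\beta_i\in S_\zeta$, and $q_i$ is a condition. But then $q_\sigma$ extends $p_\zeta$ and lies in every $O^\zeta_i$, a contradiction.
\end{proof}

\begin{sublemma}\label{chain}
There is an infinite chain.
\end{sublemma}

\begin{proof}
Let $\varphi_k$ assert that there is a chain of length $k$. This is $\Sigma_2$ by (K1), since a chain can be recognized from $V_\beta$ and $K\|\beta$ for any sufficiently large limit cardinal $\beta$. I show by induction that every $\varphi_k$ is true, the case $k=0$ being trivial.

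Fix a chain of length $k$ and an ordinal $\alpha$. Let $\sigma$ be an uncountable strong limit cardinal above $|V_\alpha|$ and above the chain. Choose barriers $\theta<\theta'$ with $|\theta|>\sigma$ and $|\theta'|>\tau_\theta$. By weak covering, $\cof(\tau_\theta)>\sigma$ and $\cof(\tau_{\theta'})>\tau_\theta$. Apply Lemma \ref{shoot} to the function $t:\tau_{\theta'}\to\tau_\theta$ given by $t(\beta)=f_\beta(\theta)$ for $\beta>\nu_{\theta'}$ and $t(\beta)=0$ otherwise. The forcing preserves $K$, $V_\alpha$ and the strong limit cardinals up to $\sigma$, and it makes $(\theta,\theta')$ bounded. So it lengthens the chain. Thus $\varphi_{k+1}$ is possible, and by $\PP$ it is true.

Now build a chain by recursion, always appending a pair whose second coordinate $\theta'_n$ is as small as possible. By induction, $\theta'_n$ is at most the corresponding ordinal of any chain of length greater than $n$. Since there are chains of every finite length, the recursion never halts.
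\end{proof}

Fix an infinite chain $\langle(\theta_n,\theta'_n)\mid n<\omega\rangle$, with clubs $D_n\subseteq\tau_{\theta'_n}$ and bounds $\zeta_n<\tau_{\theta_n}$. Its supremum $\lambda$ is a strong limit cardinal of cofinality $\omega$. By a \emph{$K$-function} I mean a function $F\in K$, defined on the barriers below $\lambda$, with $F(\theta)<\tau_\theta$ for each $\theta$. Below, ``almost all'' means all but finitely many.

\begin{sublemma}\label{cofinal}
Let $\langle\eta_n\mid n<\omega\rangle$ be an increasing sequence of barriers cofinal in $\lambda$, and let $\beta_n<\tau_{\eta_n}$. Then some $K$-function $F$ satisfies $\beta_n<F(\eta_n)$ for almost all $n$.
\end{sublemma}

\begin{proof}
Apply (K4) to a set $X$ containing all the $\eta_n$ and $\beta_n$. In case (a), let $F(\theta)$ be the strict supremum of $y\cap\tau_\theta$ when this is less than $\tau_\theta$, as it is for all large $\theta$, and let $F(\theta)=0$ otherwise.

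In case (b), let $F(\theta)$ be the strict supremum of the values below $\tau_\theta$ that $h$ takes on $[\nu_\theta]^{<\omega}$. Suppose that $\theta=\eta_n$ is large enough that $\bar\rho<\bar\theta$, and write $\bar\nu$ and $\bar\tau$ for the preimages of $\nu_\theta$ and $\tau_\theta$.

I claim that any $E_\xi$ with index above $\bar\nu$ has critical point above $\bar\tau$. The index is a cardinal of $\bar K$, and below it $M_\xi$ agrees with $\bar K$. The critical point cannot be below $\bar\theta$, by (K2), because $\bar\theta$ is a barrier of $\bar K$. It cannot lie in $[\bar\theta,\bar\tau]$ either, because it is inaccessible in $\bar K$, whereas the cardinals in this interval are the singular $\bar\theta$ and the successors $\bar\nu$ and $\bar\tau$. This proves the claim.

Let $\xi\ge\xi_0$ be least such that $\xi=\vartheta$ or $E_\xi$ has index above $\bar\nu$. Then $M_\xi$ is generated by $\bar\nu$ under $\bar h_\xi$. By the claim, $\bar\tau\subseteq M_\xi$ and the iteration map from $M_\xi$ to $M_\vartheta$ is the identity on $\bar\tau$. Hence every ordinal below $\bar\tau$ is $\bar h_\vartheta(s)$ for some $s\in[\bar\nu]^{<\omega}$. Applying $\pi$, every element of $X\cap\tau_\theta$ is $h(s)$ for some $s\in[\nu_\theta]^{<\omega}$. In particular, $\beta_n<F(\theta)$.
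\end{proof}

By this lemma, fix a $K$-function $F^0$ with $\zeta_n<F^0(\theta_n)$ for almost all $n$. Also choose, for each $K$-function $F$, a $K$-function $F^*$ such that
$$\min\bigl(D_n\setminus F(\theta'_n)\bigr)<F^*(\theta'_n)\quad\text{for almost all }n.$$
Since $(\lambda^+)^K=\lambda^+$, there is $\gamma\in(\lambda,\lambda^+)$ of cofinality $\omega_1$ such that $K\|\gamma$ is elementary in $K\|\lambda^+$, contains $F^0$, and is closed under $F\mapsto F^*$.

Write $N=N_\gamma$ and $R=R_\gamma$, and let $k$ be as in the definition of $R_\gamma$. The ordinal $\gamma$ is either $(\lambda^+)^N$ or the height of $N$. The height $\rho_k(N)$ of $R$ is greater than $\lambda$, and so it is at least $\gamma$.\footnote{For $k>0$ this is by the choice of $k$. For $k=0$ the only concern is a top extender of type III. By (K2) its critical point is at least $\lambda$, because $\lambda$ is a limit of barriers.} Thus every $K$-function $F\in K\|\gamma$ belongs to $R$, and hence to $\Hull_\gamma(\xi)$ for some $\xi<\lambda$. For barriers $\theta\in(\xi,\lambda)$, the hull $\Hull_\gamma(\nu_\theta)$ then contains $F(\theta)+1$. So for each such $F$,
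$$F(\theta)<f_\gamma(\theta)\quad\text{for all sufficiently large barriers }\theta<\lambda.\eqno(*)$$

\begin{sublemma}\label{inclub}
For almost all $n$, the ordinal $f_\gamma(\theta'_n)$ is in $D_n$.
\end{sublemma}

\begin{proof}
Let $g$ be the $\Sigma_1$ Skolem function of $R$, with the standard parameter built in, regarded as a partial map from $\omega\times[\lambda]^{<\omega}$ onto $R$. By amenability, $g$ is the increasing union of functions $g_\eta\in R$, for $\eta<\rho_k(N)$, where $g_\eta$ consists of the values witnessed by stage $\eta$. Each $g_\eta$ takes only boundedly many values below $\gamma$. Since $\cof(\gamma)=\omega_1$, it follows that $\rho_k(N)$ has uncountable cofinality.

Let $F_\eta(\theta)$ be the supremum of the values below $\tau_\theta$ that $g_\eta$ takes on $\omega\times[\nu_\theta]^{<\omega}$. The part of $g_\eta$ with values below $\lambda$ is coded by a subset of $\lambda$ in $N$, and so it belongs to $K\|\gamma$. Hence $F_\eta$ is a $K$-function in $K\|\gamma$. These functions increase pointwise with $\eta$, and their pointwise supremum is $f_\gamma$.

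Suppose that $f_\gamma(\theta'_n)\notin D_n$ for all $n$ in an infinite set $Z$. For $n\in Z$, the ordinal $\beta_n=\sup(D_n\cap f_\gamma(\theta'_n))$ is less than $f_\gamma(\theta'_n)$, since $D_n$ is closed. By uncountable cofinality, a single $\eta$ has $\beta_n<F_\eta(\theta'_n)$ for all $n\in Z$. Applying $(*)$ to $F_\eta^*$, we get
$$\beta_n<\min\bigl(D_n\setminus F_\eta(\theta'_n)\bigr)<F_\eta^*(\theta'_n)<f_\gamma(\theta'_n)$$
for almost all $n\in Z$. This contradicts the definition of $\beta_n$.
\end{proof}

\begin{sublemma}\label{treelike}
For almost all $n$, if $\alpha=f_\gamma(\theta'_n)$, then $f_\alpha(\theta_n)=f_\gamma(\theta_n)$.
\end{sublemma}

\begin{proof}
Write $\nu=\nu_{\theta'_n}$ and $p=p_{k+1}(N)$. For almost all $n$, the hull $\Hull_\gamma(\nu)$ contains $K\|\lambda$ and the solidity witnesses for $p$. It then contains $\nu$ and $\tau_{\theta'_n}$, and its intersection with $\tau_{\theta'_n}$ is transitive and hence equal to $\alpha$.

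Collapse this hull. By downward extension of embeddings, the result is the $k$th reduct of a $k$-sound premouse $H$, and the inverse of the collapse extends to a near $k$-embedding $\sigma:H\to N$. Its critical point is $\alpha=(\nu^+)^H<\rho_k(H)$. The reduct is generated by $\nu$ and $\bar p=\sigma^{-1}(p)$, so $\rho_{k+1}(H)\le\nu$. The preimages of the solidity witnesses show that $\bar p=p_{k+1}(H)\setminus\nu$ and that $H$ is $\nu$-sound.

By (K3), $H$ is a level of $K$. Since $\nu$ is a cardinal of $K$, we get $\rho_{k+1}(H)=\nu$ and $p_{k+1}(H)=\bar p$. Since $\alpha$ is a cardinal of $H$, we get $H=N_\alpha$, and the collapsed hull is $R_\alpha$. Therefore $\sigma$ maps $\Hull_\alpha(\nu_{\theta_n})$ onto $\Hull_\gamma(\nu_{\theta_n})$. As $\sigma$ fixes every ordinal up to $\tau_{\theta_n}$, these two hulls have the same intersection with $\tau_{\theta_n}$.
\end{proof}

Take $n$ large, and let $\alpha=f_\gamma(\theta'_n)$. By Lemma \ref{inclub} we have $\alpha\in D_n$, and so $f_\alpha(\theta_n)<\zeta_n$. But Lemma \ref{treelike} and $(*)$ give
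$$f_\alpha(\theta_n)=f_\gamma(\theta_n)>F^0(\theta_n)>\zeta_n.$$
This contradiction proves the theorem.
\end{proof}

Theorems \ref{upper} and \ref{lower} together establish Theorem \ref{main}. One can see where the last proof stops working if $K$ has a strong cardinal. The barriers are then bounded in the ordinals, and Lemma \ref{cofinal} needs them. At a cardinal overlapped by an extender, the generators of the extender are additional indiscernibles, and the functions of $K$ need not be cofinal in the product.

\section{Modified Potentialist Principles}

It matters that $\PP$ is a single sentence. If one asserts its instances separately, as one must for the Maximality Principle, all of its strength disappears.

\begin{observation}
If $\ZFC$ is consistent, then so is $\ZFC$ with the scheme asserting, for each standard $\Sigma_2$ sentence $\varphi$, that if $\varphi$ is possible then $\varphi$ holds.
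\end{observation}

\begin{proof}
Consider finitely many $\Sigma_2$ sentences. As long as one of them is possible but false, force it conservatively. Each step increases the number of true sentences among them, by Observation \ref{conservative}, so the process ends in a model of the corresponding instances. Now apply compactness.
\end{proof}

In the other direction, the forcing of Theorem \ref{upper} can itself be made to respect a given rank.

\begin{theorem}
If $\kappa$ is strong and $\alpha<\kappa$, then $\PP$ can be forced without changing $V_\alpha$. Hence, if there is a proper class of strong cardinals, $\PP$ can be forced while preserving any prescribed rank-initial segment of the universe.
\end{theorem}

\begin{proof}
Replace $\delta$ by $\max(\delta,\alpha)$ in the definition of a conservative extension. Observation \ref{conservative} still holds, and the only other fact about $\delta$ used in the proof of Theorem \ref{upper} is that it is less than $\kappa$.
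\end{proof}

That proof treats only countably many sentences. Allowing parameters would seem to require a longer iteration, whose limit stages I have not analyzed.

\begin{question}
What is the consistency strength of the Potentialist Principle for $\Sigma_2$ formulas with real parameters? What is its strength with arbitrary parameters?
\end{question}

\end{document}
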